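# Hyperbolicity versus amenability without planarity or bounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Federici and Georgakopoulos considered plane graphs of bounded degree with no accumulation point of vertices and no unbounded face. They proved that such a graph is hyperbolic and weakly non-amenable if and only if it is non-amenable and has bounded codegree. We remove the degree bound, which settles both problems posed in their paper. We then replace planarity by the exclusion of an infinite clique minor, and add a third equivalent condition in which non-amenability is weakened to a subquadratic isoperimetric bound along a sequence of scales.

## 1. Introduction

Graphs are simple. Throughout, $G$ is an infinite, connected, locally finite graph, regarded as a geodesic space with edges of length 1. No bound on the degrees is assumed.

For $S\subseteq V(G)$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Put
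$$f_G(n)=\sup\{|S| : S\text{ finite},\ |\partial S|\le n\},\qquad h_G(n)=n+f_G(n).$$
We use the following terms.

- $G$ is *weakly non-amenable* if $f_G(n)<\infty$ for all $n$, and *non-amenable* if $f_G(n)=O(n)$.
- $G$ is *$\delta$-hyperbolic* if all geodesic triangles are $\delta$-slim, and *hyperbolic* if this holds for some $\delta$.
- $G$ is *$\ell$-simply connected* if attaching a disc to every cycle of length at most $\ell$ gives a simply connected complex. It is *coarsely simply connected* if this holds for some $\ell$.

As in [FG], a *plane graph* is a graph topologically embedded in $\mathbb R^2$, and $\mathcal P^*$ is the class of plane graphs with no accumulation point of vertices. The *length* of a face is the number of edges on its boundary. A face is *bounded* if its length is finite. *Bounded codegree* means that the bounded faces have uniformly bounded length.

### Previous results

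**Theorem (Federici–Georgakopoulos [FG]).** *Let $G\in\mathcal P^*$ have bounded degree.*

1. *If $G$ is non-amenable and has bounded codegree, it is hyperbolic.*
2. *If $G$ is hyperbolic and weakly non-amenable, it has bounded codegree.*
3. *If $G$ is hyperbolic, weakly non-amenable and has no unbounded face, it is non-amenable.*

Problems 1 and 2 of [FG] ask whether (3), for graphs of bounded codegree, and (1) survive without the degree bound.

Oh [Oh, Theorem 6] had proved (1) without a degree bound when the dual graph is simple and all vertex and face degrees are finite and at least 3. Papasoglu [Pa], extending a theorem of Gromov [Gr], proved a gap theorem for non-compact Riemannian or triangulated surfaces of finite genus: an isoperimetric profile that grows faster than $\sqrt t$ grows linearly.

Outside the setting of surfaces, Martínez-Pérez and Rodríguez [MR] characterised non-amenability of bounded-degree hyperbolic graphs in terms of poles and the Gromov boundary. Esperet and Giocanti [EG] showed that locally finite graphs without an infinite clique minor are quasi-isometric to planar graphs, provided they are quasi-transitive. We assume no symmetry.

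### New results

Write $K_{\aleph_0}$ for the countably infinite complete graph. Graphs without a $K_{\aleph_0}$ minor include all graphs of finite genus and all graphs that exclude some finite minor.

**Theorem A.** *Let $G$ have finitely many ends and no $K_{\aleph_0}$ minor, and be coarsely simply connected. Then $G$ is hyperbolic, or there is $c>0$ such that $f_G(n)\ge cn^2$ for all large $n$.*

For the converse direction we need a substitute for "no unbounded face". Let $C_m\square\mathbb N$ be the Cartesian product of an $m$-cycle and a ray. Call an end *cylindrical* if, for every $m\ge3$, the graph has a $C_m\square\mathbb N$ minor, with finite branch sets, whose rays belong to that end. For example, the end of a one-ended graph with a $\mathbb Z^2$ minor is cylindrical. This notion is suggested by the distinction between grid-like and half-grid-like ends in [B+].

**Theorem B.** *Let $G$ have finitely many ends, all cylindrical, and no $K_{\aleph_0}$ minor. If $G$ is hyperbolic and weakly non-amenable, then it is non-amenable.*

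Hyperbolic graphs are coarsely simply connected, and $f_G$ is monotone. So Theorems A and B give our main result.

**Main Theorem.** *Let $G$ have finitely many ends, all cylindrical, and no $K_{\aleph_0}$ minor. The following are equivalent.*

- (a) *$G$ is hyperbolic and weakly non-amenable.*
- (b) *$G$ is coarsely simply connected and non-amenable.*
- (c) *$G$ is coarsely simply connected and $\liminf_{n\to\infty} f_G(n)/n^2=0$.*

The equivalence of [FG] is a special case of (a)⇔(b); see the end of Section 3. For plane graphs we also prove all three parts of their theorem with no degree bound, no restriction on the ends, and explicit constants. Put $\varepsilon=10^{-10}$.

**Theorem C.** *Let $G\in\mathcal P^*$, and let $\ell,\delta$ be positive integers.*

1. *Suppose that all bounded faces have length at most $\ell$, and that $h_G(L)<\varepsilon^2L^2/(4\ell^2)$ for one integer $L\ge10^6\ell$. Then $G$ is $L$-hyperbolic.*
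2. *If $G$ is $\delta$-hyperbolic and $M:=h_G(16\delta)<\infty$, then all bounded faces have length at most $3M$.*
3. *If, in addition to the hypotheses of (2), $G$ has no unbounded face, then $|S|\le12M^3|\partial S|$ for every finite $S$.*

Thus the graph sought in Problem 1 of [FG] does not exist, and Problem 2 has a positive answer. (Problem 1 has to be read for connected graphs, since adding an isolated vertex makes any graph amenable.)

Part (1) is a modest extension of the results of Oh and Gromov. To my knowledge, Theorems A and B, and parts (2) and (3) for unbounded degrees, are new.

### Sharpness

- The grid $\mathbb Z^2$ shows that the exponent 2 in Theorem A and in (c) is optimal.
- The product of the 3-regular tree with $\mathbb Z$ is one-ended, coarsely simply connected, non-amenable and not hyperbolic. So Theorem A needs the excluded minor.
- The standard Cayley graph of $\mathbb Z^2*\mathbb Z$ is planar, coarsely simply connected, non-amenable and not hyperbolic. So Theorem A needs the restriction on ends.
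- The introduction of [FG] constructs a one-ended plane graph $E$ of bounded degree that is hyperbolic, weakly non-amenable and amenable. So Theorem B needs cylindrical ends.
- The product $E\square K_2$ is also hyperbolic, weakly non-amenable and amenable. Its end is cylindrical, because $E$ has a $P_m\square\mathbb N$ minor for every path $P_m$, and $P_m\square K_2$ contains $C_{2m}$. So Theorem B needs the excluded minor.

## 2. Preliminaries

### Hulls

For finite $Y\subseteq V(G)$, the *hull* $\langle Y\rangle=\langle Y\rangle_G$ consists of $Y$ and the vertices of all finite components of $G-Y$. It is finite. A vertex lies outside $\langle Y\rangle$ exactly when it starts a ray avoiding $Y$. Hence $Y\subseteq\langle Y'\rangle$ implies $\langle Y\rangle\subseteq\langle Y'\rangle$. Moreover,
$$h_G(n)=\sup\{|\langle Y\rangle| : |Y|\le n\}.$$
Indeed, $\langle Y\rangle\setminus Y$ has its boundary in $Y$. Conversely, if $S$ is finite and $|\partial S|\le n$, extend $\partial S$ to an $n$-set $Y$ disjoint from $S$; then $S\cup Y\subseteq\langle Y\rangle$.

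### Even sets and winding numbers

An *even set* is a finite edge set $Z$ in which all degrees are even, or equivalently an edge-disjoint union of finitely many cycles. Sums of edge sets are taken mod 2. The vertex set $V(Z)$ satisfies $|V(Z)|\le|Z|$. In an $\ell$-simply connected graph, every even set is a sum of cycles of length at most $\ell$.

We give $\mathbb R^2$ the supremum metric, and all squares are axis-parallel. Let $\varphi:G\to\mathbb R^2$ be continuous. For $q\notin\varphi(Z)$, let $w_Z(q)\in\mathbb F_2$ be the mod 2 winding number of $\varphi(Z)$ about $q$. It is locally constant in $q$, and additive in $Z$ wherever all terms are defined.

A closed curve does not wind around points outside its convex hull. This gives:

**(W)** *Suppose that $\varphi$ is 1-Lipschitz and that $Z$ is a sum of cycles of length at most $\lambda$, each meeting a vertex set $W$. If $\operatorname{dist}(q,\varphi(W))>\lambda$, then $q\notin\varphi(Z)$ and $w_Z(q)=0$.*

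### Facts about hyperbolicity

**(H1)** Hyperbolicity and coarse simple connectivity are quasi-isometry invariants of connected graphs [BH, DK].

**(H2)** Let $\delta\ge1$ be an integer. A $\delta$-hyperbolic graph is $16\delta$-simply connected. Each of its cycles of length $n$ is a sum of at most $n$ even sets with at most $16\delta$ edges each [BH, III.H.2.6–2.7].

**(H3)** Gromov's local-to-global theorem, in the form of [Co, Theorem A.1]. Let $X$ be a length space and $\sigma>10^7\delta$. Suppose that $\pi_1(X)$ is normally generated by loops of diameter at most $10^{-5}\sigma$. Suppose also that the Gromov products satisfy
$$(x|y)_t\ge\min\{(x|z)_t,(z|y)_t\}-\delta \tag{1}$$
whenever $x,y,z,t$ lie in a ball of radius $\sigma$. Then (1) holds for all quadruples, with $300\delta$ in place of $\delta$.

We also use the standard fact that if (1) holds for all quadruples in a geodesic space, then its triangles are $4\delta$-slim.

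The next lemma uses two distance functions as coordinates, as in the proof of Besicovitch's inequality.

**Lemma 1.** *Let $G$ be $\ell$-simply connected and not $L$-hyperbolic, where $L\ge10^6\ell$. Then there are an even set $Z$ with $|Z|\le L$, a 1-Lipschitz map $\varphi:G\to\mathbb R^2$, and an open square $\Sigma$ of side $\varepsilon L$, such that $\Sigma\cap\varphi(Z)=\emptyset$ and $w_Z=1$ on $\Sigma$.*

*Proof.* Put $\sigma=L/6$ and $\eta=10^{-8}\sigma$. Suppose that all geodesic triangles of perimeter at most $L$ are $\eta$-slim. For points in a ball of radius $\sigma$, we then have the usual estimates
$$(x|y)_t\le d(t,[x,y])\le(x|y)_t+2\eta,$$
$$d(t,[x,y])\ge\min\{d(t,[x,z]),d(t,[z,y])\}-\eta .$$
So (1) holds in these balls with constant $3\eta$. By (H3), $G$ is $3600\eta$-hyperbolic. This is a contradiction, since $3600\eta<L$.

Hence some geodesic triangle of perimeter at most $L$ has a point $p$ on a side $[a,b]$ at distance more than $\eta$ from the other two sides. Define
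$$\varphi(x)=\big(d(a,x)-d(a,p),\ d(p,x)\big),$$
and write $(u,v)$ for the coordinates in the plane.

The side $[a,b]$ is mapped injectively along the curve $v=|u|$, from a point with $u<-\eta$ to a point with $u>\eta$. The other two sides are mapped into $\{v>\eta\}$. So the downward vertical ray from any point of $\{|u|<v<\eta\}$ crosses the image of the triangle exactly once. This region contains an open square of side $\eta/2>\varepsilon L$.

The triangle is homotopic, within its own image, to a closed edge walk of length at most $L$. Let $Z$ be the set of edges used an odd number of times by that walk. ∎

## 3. Plane graphs: proof of Theorem C

For a face $F$ of finite length, let $\operatorname{bd}F$ be the even set of edges that have $F$ on exactly one side. A *corner* is an angle between consecutive edges at a vertex.

Let $G\in\mathcal P^*$, and let $F$ be a face of finite positive length. Tracing its boundary gives a closed walk with a collar in $F$. Since $G$ is connected, the face of this walk that contains the collar misses $G$, and so equals $F$. It is not the outer face of the walk, because $G$ does not lie in a bounded region. Thus $F$ has a single boundary walk and lies inside a cycle.

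**Proof of (1).** Each cycle $C$ bounds a disc tiled by finitely many faces of length at most $\ell$. All vertices in this disc lie in $\langle V(C)\rangle$. Hence $G$ is $\ell$-simply connected, and every even set $Z$ is a sum of cycles of length at most $\ell$ with vertices in $\langle V(Z)\rangle$.

Suppose that $G$ is not $L$-hyperbolic, and take $Z,\varphi,\Sigma$ from Lemma 1. By (W), $\Sigma$ is covered by the closed squares of side $2\ell$ centred at the points of $\varphi(\langle V(Z)\rangle)$. Comparing areas gives $\varepsilon^2L^2\le4\ell^2h_G(L)$, contrary to the hypothesis.

**Proof of (2).** For the rest of this section, winding numbers refer to the embedding of $G$ itself.

Let $X$ be an even set. The vertices outside $V(X)$ at which $w_X=1$ form a finite set with boundary in $V(X)$. So if $w_X=1$ on a face $F$, then all vertices of $F$ lie in $\langle V(X)\rangle$.

By (H2), any even set $Z$ is a sum of at most $|Z|$ even sets $X_i$ with $|V(X_i)|\le16\delta$. If $w_Z=1$ on $F$, then $w_{X_i}=1$ on $F$ for some $i$. We obtain:

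**(∗)** *For each even set $Z$ there are at most $|Z|$ sets of at most $M$ vertices each, such that every face on which $w_Z=1$ has all its vertices in one of these sets.*

Apply this to a cycle enclosing a given bounded face. The face has at most $M$ vertices, and hence at most $3M$ edges.

**Proof of (3).** Let $S$ be finite and nonempty. Let $\mathcal F$ be the finite set of faces incident with $S$, and put $Z=\sum_{F\in\mathcal F}\operatorname{bd}F$. Then $w_Z=1$ on every face in $\mathcal F$, so (∗) gives $|S|\le M|Z|$.

An edge of $Z$ has a face of $\mathcal F$ on exactly one side, so it has no endvertex in $S$. Call a face of $\mathcal F$ *critical* if its boundary contains an edge with no endvertex in $S$. If there are $N$ critical faces, then $|Z|\le3MN$ by (2). It remains to show that $N\le4M|\partial S|$.

Every critical face has a vertex in $\partial S$. We count two types.

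*Critical faces with at least two vertices in $\partial S$.* In each, draw an arc joining two such vertices. This gives a plane multigraph on $\partial S$, which has at most $3|\partial S|$ adjacent pairs.

Suppose that $j\ge2$ arcs join $x$ to $y$. They leave $x$ in distinct corners of $G$, so each of the $j-1$ bounded regions they form contains an edge of $G$ at $x$. At most one of these edges is $xy$, so at least $j-2$ of the regions contain a vertex. These vertices lie in $\langle\{x,y\}\rangle$. Counting also $x$ and $y$, we get $j\le h_G(2)\le M$. Hence there are at most $3M|\partial S|$ faces of this type.

*Critical faces with exactly one vertex $x$ in $\partial S$.* The boundary walk visits both $S$ and a vertex outside $S\cup\partial S$. It therefore passes through two distinct corners at $x$. Draw a loop at $x$ inside the face, through these two corners.

If $j$ loops are drawn at $x$, they form $j$ bounded regions. All their ends lie in distinct corners, so each region contains an edge at $x$ together with its other endvertex. Hence $j\le|\langle\{x\}\rangle|\le M$, and there are at most $M|\partial S|$ faces of this type. ∎

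**Relation to the Main Theorem.** Let $G\in\mathcal P^*$ be weakly non-amenable and have no unbounded face.

For finite connected $S$, some cycle of the set $Z$ above has $S$ strictly inside. So $G$ is exhausted by nested disjoint cycles and has one end. Weak non-amenability and Menger's theorem give $m$ disjoint rays for every $m$. A sufficiently sparse subsequence of the cycles supplies paths between cyclically consecutive rays, giving a $C_m\square\mathbb N$ minor. So the end is cylindrical.

Bounded codegree implies coarse simple connectivity, as in (1). The converse follows from the proof of (2), with $\ell$ in place of $16\delta$. Thus (a)⇔(b) specialises to the equivalence in [FG].

## 4. Reduction to a disc with one vortex

Let $\Delta$ be the closed unit disc and $\Gamma$ its boundary circle. In a *drawing*, vertices are distinct points, and edges are arcs whose interiors avoid all vertices and all other edges. Accumulation is allowed.

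**Definition.** Let $k\ge1$. A *$k$-vortex graph* is an edge-disjoint union $H=H_0\cup H_1$ with the following structure. The graph $H_0$ is drawn in $\Delta$ and meets $\Gamma$ exactly in $V(H_0)\cap V(H_1)$. Each $v\in V(H_1)$ is assigned a compact arc $I_v\subset\Gamma$, possibly a single point, such that:

- $v\in I_v$ if $v$ is drawn on $\Gamma$;
- $I_u\cap I_v\neq\emptyset$ for every edge $uv$ of $H_1$;
- for every $x\in\Gamma$, the set $V_x=\{v: x\in I_v\}$ has at most $k$ elements.

Every subgraph $D$ of $H$ inherits this structure, with $D_i=D\cap H_i$. If $D$ has $n<\infty$ vertices, then it has at most $(k+3)n$ edges. Indeed, $D_0$ is planar, and of any two intersecting arcs, one contains the initial point of the other.

**Proposition 2.** *Let $G$ be weakly non-amenable, with ends $\omega_1,\dots,\omega_r$ and no $K_{\aleph_0}$ minor. Then there are integers $k,a$ and connected, locally finite, one-ended $k$-vortex graphs $H^1,\dots,H^r$ such that:*

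1. *$G$ is hyperbolic if and only if every $H^j$ is, and likewise for coarse simple connectivity;*
2. *$h_{H^j}(n)\le h_G(n+a)$ for all $j$ and $n$;*
3. *if every $H^j$ is non-amenable, so is $G$;*
4. *if $\omega_j$ is cylindrical, so is the end of $H^j$.*

We use the following structure theorem, which refines work of Robertson, Seymour and Thomas. The *torso* of a bag $U_t$ in a tree-decomposition is obtained from the subgraph induced on $U_t$ by making $U_t\cap U_{t'}$ a clique for each neighbour $t'$ of $t$.

**Theorem (Diestel–Thomas [DT]; see also [Di, Chapter 12]).** *A countable graph with no $K_{\aleph_0}$ minor has a tree-decomposition $(T,(U_t))$ with the following properties.*

- *The set $U_t\cap U_{t'}$ is finite for every edge $tt'$ of $T$. Also, $\liminf_i|U_{t_i}\cap U_{t_{i+1}}|<\infty$ for every ray $t_1t_2\dots$ in $T$.*
- *After deleting finitely many vertices, each torso has the form $H_0\cup H_1$. Here $H_0$ is drawn in $\Delta$ and meets $\Gamma$ exactly in $P=V(H_0)\cap V(H_1)$. The set $P$ omits a root point of $\Gamma$ and is thereby linearly ordered. The graph $H_1$ has a linear decomposition $(W_p)_{p\in P}$ with $p\in W_p$ and $\sup_p|W_p|<\infty$.*

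A *linear decomposition* means that each vertex, and the two endvertices of each edge, lie in some $W_p$, and that $W_p\cap W_{p''}\subseteq W_{p'}$ whenever $p<p'<p''$.

Any locally finite subgraph of such a graph $H_0\cup H_1$ is a $k$-vortex graph, where $k$ is a bound on the $|W_p|$. To see this, choose for each of its $H_1$-edges $e$ an index $p_e$ whose bag contains both endvertices. Choose for each of its $H_1$-vertices $v$ an index $p_v$ whose bag contains $v$, with $p_v=v$ if $v\in P$. Let $I_v$ be the smallest arc avoiding the root that contains $p_v$ and the finitely many $p_e$ with $e$ incident to $v$. If finitely many of these arcs share a point, then the last of their initial points is an index $p$ lying in all of them. The corresponding vertices all lie in $W_p$, so there are at most $k$.

**Lemma 3.** *Let $X\subseteq V(G)$ be finite, and let $G_1,\dots,G_r$ be the infinite components of $G-X$. Then $G$ is hyperbolic if and only if every $G_j$ is, and likewise for coarse simple connectivity. Cylindrical ends of $G$ remain cylindrical in the $G_j$. Finally,*
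$$h_{G_j}(n)\le h_G(n+|X|),\qquad h_G(n)\le|\langle X\rangle|+\sum_jh_{G_j}(n).$$

*Proof.* Form $G^*$ from the disjoint union of the $G_j$ by adding a vertex with one neighbour in each. The connected graphs $G$ and $G^*$ differ in finitely many vertices and edges, so they are quasi-isometric. Every cycle of $G^*$ lies in one $G_j$, so $G^*$ has either property exactly when all the $G_j$ do. Now apply (H1).

Only finitely many branch sets of a minor meet $X$. This gives the claim about ends. The inequalities follow from
$$\langle X\cup Y\rangle_G=\langle X\rangle_G\cup\bigcup_j\langle Y\cap V(G_j)\rangle_{G_j}.\qquad∎$$

*Proof of Proposition 2.* Apply Lemma 3 to a finite set separating the ends. We may then assume that $G$ has one end. Take a Diestel–Thomas decomposition $(T,(U_t))$.

*A central bag.* Each edge of $T$ induces a separation of $G$ of finite order with exactly one infinite side. Orient the edge towards that side.

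Suppose there is a directed ray $t_1t_2\dots$. Its finite sides $A_i$ increase and exhaust $V(G)$. But $A_i\subseteq\langle U_{t_i}\cap U_{t_{i+1}}\rangle$. By weak non-amenability, $|A_i|$ is bounded along a subsequence, a contradiction.

So $T$ has a sink $t$. Put $U=U_t$. Every component $K$ of $G-U$ is finite, and $\partial K$ is a nonempty clique of the torso.

Let $G'$ be obtained from $G[U]$ by making every such $\partial K$ a clique. This is a locally finite subgraph of the torso, so $G'-X$ is a $k$-vortex graph for some $k$ and some finite $X$. By the edge count above, all finite subgraphs of $G'$ are $d$-degenerate, where $d=2(|X|+k+3)$. Consequently
$$|\partial K|\le d+1,\qquad |K|\le b:=h_G(d+1).$$

*Distances.* On $U$ we have $d_{G'}\le d_G\le(b+1)d_{G'}$. Every vertex of $G$ is within distance $b$ of $U$. So $G'$ is connected and quasi-isometric to $G$.

*Hulls.* Let $Y\subseteq U$ be finite. The components of $G'-Y$ are the nonempty intersections of $U$ with the components of $G-Y$. A component of $G-Y$ is finite exactly when its intersection with $U$ is finite. Hence $G'$ is one-ended, $\langle Y\rangle_{G'}=U\cap\langle Y\rangle_G$, and $h_{G'}\le h_G$.

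Now let $Y$ be any finite subset of $V(G)$. Put
$$Y'=(Y\cap U)\cup\bigcup_{K\cap Y\ne\emptyset}\partial K,\qquad W=\langle Y'\rangle_{G'}.$$
Then $|Y'|\le(d+1)|Y|$ and $\langle Y\rangle_G\subseteq\langle Y'\rangle_G$. The set $\langle Y'\rangle_G$ consists of $W$ and of some components $K$ with $\partial K\subseteq W$.

By degeneracy, $G'[W]$ has at most $2^d|W|$ nonempty cliques. The components $K$ with a given boundary have at most $b$ vertices in total. Therefore
$$h_G(n)\le(1+2^db)\,h_{G'}\big((d+1)n\big).$$
In particular, $G$ is non-amenable if $G'$ is.

*Cylinders.* In a $C_m\square\mathbb N$ minor of $G$, merge the rows (the copies of $C_m$) in consecutive groups of $b+1$. Each new branch set has more than $b$ vertices, so it meets $U$. Its intersection with $U$ is connected in $G'$.

If an edge between two branch sets has an endvertex in some $K$, then both branch sets meet the clique $\partial K$. So adjacency is preserved, and we obtain a $C_m\square\mathbb N$ minor of $G'$.

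Finally, take the infinite component of $G'-X$ and apply Lemma 3 once more. ∎

## 5. Three tools

### Tree-width near the vortex

For a finite $k$-vortex graph $D$, let $B(D)$ be the subgraph induced by $V(D_1)$ together with the vertices on the outer face of $D_0\subset\mathbb R^2$.

**Lemma 4.**

1. *$B(D)$ has a tree-decomposition with bags of size at most $11k$.*
2. *A $k$-vortex graph $H$ has no $11k\times11k$ grid minor whose branch sets are finite and all meet $V(H_1)$.*

*Proof.* (1) Choose a finite set $P\subset\Gamma$ of at least three points. Let it contain all vertices of $D_0$ on $\Gamma$ and the endpoints of all arcs $I_v$ with $v\in V(D_1)$.

Let $J$ be the following plane multigraph. Take the subgraph of $D_0$ induced by the vertices on its outer face. Add the points of $P$ as vertices, and the arcs of $\Gamma$ between consecutive points of $P$ as edges.

A vertex of $J-P$ can be joined to $\Gamma$ by an arc that otherwise avoids $D_0$. So it shares a face of $J$ with a point of $P$. In each face of $J$ incident with $P$, insert a new vertex adjacent to all vertices of that face. The resulting planar graph has radius at most 3, measured from the vertex inserted outside $\Gamma$.

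A planar graph of radius $\rho$ has tree-width at most $3\rho+1$ [RS]. So $J$ has a tree-decomposition with bags of size at most 11.

In every bag, replace each $p\in P$ by $V_p\cap V(D)$. A vertex $v\in V(D_1)$ now occurs in exactly the bags that met $P\cap I_v$. This set is connected in $J$, so these bags form a subtree. The $D_0$-edges of $B(D)$ are still covered by bags. The $D_1$-edges are covered because intersecting arcs share a point of $P$.

(2) Suppose there is such a minor, and let $D$ be the finite subgraph induced by its branch sets. If $D$ has a vertex outside $D_1$, then some branch set contains an edge $uv$ with $u\in V(D_1)$ and $v\notin V(D_1)$. This edge belongs to $D_0$, and $u$ lies on $\Gamma$. Contract it into $u$ and discard parallel edges. This preserves both the $k$-vortex structure and the grid minor.

Repeating this, we reach a graph with $V(D)=V(D_1)$, and so $D=B(D)$. But the grid has tree-width $11k$, contradicting (1). ∎

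### Short cycles in graphs of small tree-width

The next lemma is in the spirit of the known bounds on geodesic cycles and tree-length in graphs of small tree-width whose cycle space is generated by short cycles [CDN, We].

**Lemma 5.** *Let $B$ be a finite subgraph of $G$ with a tree-decomposition whose bags have size at most $b$. Let $\varphi:G\to\mathbb R^2$ be 1-Lipschitz. Let $Q=\sum_iZ_i$, where the $Z_i$ are cycles of $B$ of length at most $\lambda$. If $\Sigma$ is an open square of side greater than $2b\lambda$ and disjoint from $\varphi(Q)$, then $w_Q=0$ on $\Sigma$.*

*Proof.* Otherwise $w_Q=1$ throughout $\Sigma$.

For a set $X$ of at most $b$ vertices, call $q\in\Sigma$ *$X$-clear* if
$$|q_j-\varphi_j(x)|>\lambda\qquad\text{for all }x\in X\text{ and }j=1,2.$$
Such points exist because of the size of $\Sigma$. Any two of them are joined in $\Sigma$ by a horizontal segment followed by a vertical one. This path stays at distance more than $\lambda$ from $\varphi(X)$.

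Let $(T,(U_t))$ be the decomposition, with $T$ finite. Assign each $Z_i$ to a node whose bag it meets. For adjacent nodes $t,t'$, let $Q_{tt'}$ be the sum of the cycles assigned to the $t'$-side of the edge $tt'$. Then $Q=Q_{tt'}+Q_{t't}$.

Put $X=U_t\cap U_{t'}$. An edge $e\in Q_{tt'}\setminus Q$ also belongs to $Q_{t't}$. So it lies on two cycles assigned to opposite sides of $tt'$. Their union is connected and meets bags on both sides, so it meets $X$. Thus $\varphi(e)$ lies within distance $\lambda$ of $\varphi(X)$.

It follows that $\varphi(Q_{tt'})$ misses the paths just described between $X$-clear points. So $w_{Q_{tt'}}$ takes the same value $\alpha(t,t')$ at all $X$-clear points, and
$$\alpha(t,t')+\alpha(t',t)=1. \tag{2}$$

Now fix $t$ and evaluate at a $U_t$-clear point. By (W), the cycles assigned to $t$ contribute nothing. Hence
$$\sum_{t'\sim t}\alpha(t,t')=1. \tag{3}$$
Summing (2) over all edges and (3) over all nodes gives $|E(T)|\equiv|V(T)|\pmod2$. This is impossible for a finite tree. ∎

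### The inside of an even set

Let $H$ be a connected, locally finite, one-ended $k$-vortex graph. For an even set $Z$, put $Z_0=Z\cap E(H_0)$. We also regard $Z_0$ as a closed subset of $\Delta$.

The vertices of odd degree in $Z_0$ lie on $\Gamma$. Joining them radially to $\infty$ gives a finite graph on the sphere with all degrees even, whose faces can be 2-coloured. So there is a locally constant function
$$c_Z:\Delta\setminus Z_0\to\mathbb F_2$$
that changes value across every edge of $Z_0$. It is unique up to an additive constant, which we now fix.

Put $\tau(v)=I_v$ if $v\in V(H_1)$, and $\tau(v)=\{v\}$ otherwise. Let
$$Y(Z)=V(Z)\cup\bigcup_{x\in V(Z)\cap\Gamma}V_x,\qquad\text{so that}\qquad |Y(Z)|\le k|Z|.$$

If $v\notin Y(Z)$, then $\tau(v)$ is connected and misses $Z_0$, so it has a single colour. Adjacent vertices $u,v\notin Y(Z)$ get the same colour: either $I_u\cap I_v\neq\emptyset$, or $uv$ is drawn as an arc missing $Z_0$.

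Since $H$ is one-ended, $H-\langle Y(Z)\rangle$ is connected. We can therefore normalise $c_Z$ by
$$c_Z=0\ \text{ on }\tau(v)\qquad\text{for every }v\notin\langle Y(Z)\rangle. \tag{4}$$
With this normalisation,
$$c_{Z+Z'}=c_Z+c_{Z'}\qquad\text{on }\Delta\setminus(Z_0\cup Z'_0). \tag{5}$$
Indeed, both sides change across the same edges, and both vanish on $\tau(v)$ for all but finitely many $v$.

## 6. Proof of Theorem A

Suppose that $G$ is not hyperbolic. If $f_G$ takes an infinite value, there is nothing to prove. Otherwise Proposition 2 gives a connected, locally finite, one-ended $k$-vortex graph $H$ that is $\ell$-simply connected for some $\ell\ge3$, is not hyperbolic, and satisfies $h_H(n)\le h_G(n+a)<\infty$. Put
$$\lambda=h_H(k\ell),\qquad s=22k\lambda+1.$$
We shall prove that, for every integer $L\ge10^6\ell$,
$$h_H(kL)\ge\left\lfloor\frac{\varepsilon L}{s+3\lambda}\right\rfloor^2. \tag{6}$$
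This implies the theorem, because $h_G$ is monotone and $f_G(n)=h_G(n)-n$.

Take $Z,\varphi,\Sigma$ from Lemma 1, applied to $H$. Write $Z=\sum_iA_i$, where the $A_i$ are finitely many cycles of length at most $\ell$. Let $D$ be their union.

For an even set $X\subseteq E(D)$, define
$$\pi(X)=X+\sum_Fc_X(F)\operatorname{bd}F,$$
where $F$ runs over the inner faces of the finite plane graph $D_0$. These faces lie in $\Delta$, and $c_X$ is constant on each. By (5), $\pi$ is linear. It has two further properties.

**(i)** *$\pi(X)$ is an even set of $B(D)$.*

Let $e$ be an edge of $D_0$ whose two sides lie in inner faces $F,F'$, possibly equal. Then $c_X(F)+c_X(F')=1$ exactly when $e\in X$. Hence $e\notin\pi(X)$. All other edges of $D$ belong to $B(D)$.

**(ii)** *If $c_X(F)=1$, then all vertices on the boundary of $F$ lie in $\langle Y(X)\rangle$. In particular, $V(\pi(X))\subseteq\langle Y(X)\rangle$.*

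Such a vertex either lies in $Y(X)$ or has colour 1, so this follows from (4).

Since $|\langle Y(A_i)\rangle|\le\lambda$, each $\pi(A_i)$ is an even set of $B(D)$ on at most $\lambda$ vertices. By linearity,
$$\pi(Z)\text{ is a sum of cycles of }B(D)\text{ of length at most }\lambda. \tag{7}$$

Put $W=\langle Y(Z)\rangle$, so that $|W|\le h_H(kL)$. If $c_Z(F)=1$, then $c_{A_i}(F)=1$ for some $i$. Applying (ii) to both $A_i$ and $Z$, we see that $\operatorname{bd}F$ has at most $\lambda$ vertices, all in $W$. Therefore
$$Z+\pi(Z)\text{ is a sum of cycles of length at most }\lambda\text{ with vertices in }W. \tag{8}$$

Let $\Sigma'\subseteq\Sigma$ be an open square of side $s$. Suppose that all its points are at distance more than $\lambda$ from $\varphi(W)$. By (8) and (W), $\varphi(\pi(Z))$ misses $\Sigma'$, and $w_{\pi(Z)}=w_Z=1$ on $\Sigma'$. But (7), Lemma 4(1) and Lemma 5 with $b=11k$ give $w_{\pi(Z)}=0$ on $\Sigma'$, a contradiction.

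So every such $\Sigma'$ has a point within distance $\lambda$ of $\varphi(W)$. The square $\Sigma$ contains $\lfloor\varepsilon L/(s+3\lambda)\rfloor^2$ squares of side $s$ at mutual distances at least $3\lambda$. No point of $\varphi(W)$ is within distance $\lambda$ of two of them. This proves (6). ∎

## 7. Proof of Theorem B

In the next two lemmas, $H$ is a connected, locally finite $k$-vortex graph with exactly one end, and this end is cylindrical.

**Lemma 6.** *There are a vertex $v_0\notin V(H_1)$ and pairwise disjoint cycles $O_1,O_2,\dots$ avoiding $v_0$, such that $c_{O_j}(v_0)=1$ for all $j$.*

*Proof.* Let $r=11k$. Take a $C_{3r}\square\mathbb N$ minor with finite branch sets $X_{i,j}$, where $1\le i\le3r$ is the column and $j\ge0$ is the row. Group the columns into $r$ strips of three consecutive columns each.

Suppose that every strip contains infinitely many vertices of $H_1$. Then we can choose $r$ consecutive finite blocks of rows so that every strip meets $V(H_1)$ in every block. Merge the branch sets within each strip and block. This gives an $r\times r$ grid minor that contradicts Lemma 4(2).

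So, after discarding finitely many rows and renumbering, columns $1,2,3$ avoid $V(H_1)$. The subgraph they induce is drawn in the interior of $\Delta$.

Fix a spanning tree $T_{i,j}$ of each branch set, and one edge for each adjacency of the cylinder. Within these trees and edges, let $O_j$ be the cycle running around row $j$. Let $R$ be the ray running up column 2 from a vertex $v_0\in X_{2,0}$.

Fix $j\ge1$. Contracting the nine trees in columns $1,2,3$ and rows $j-1,j,j+1$ gives a plane $3\times3$ grid. This grid is a subdivision of the wheel with four spokes, which is 3-connected. So its embedding in the sphere is unique. Hence, around $T_{2,j}$, the two edges of $O_j$ leaving this tree alternate with the two edges of $R$ leaving it.

In a thin disc neighbourhood of $T_{2,j}$, the cycle $O_j$ is therefore a crosscut separating the point where $R$ enters from the point where $R$ exits. These two points have different colours under $c_{O_j}$. Outside $T_{2,j}$, the ray $R$ misses $O_j$. Its tail has colour 0 by (4). Thus $c_{O_j}(v_0)=1$. ∎

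**Lemma 7.** *The set $V(H_1)$ is finite.*

*Proof.* We first show that if $x,y\in\Gamma$ and an even set $Z$ has no vertex in $V_x\cup V_y$, then
$$c_Z(x)=c_Z(y). \tag{9}$$
Assume $x\ne y$, and let $A$ be a component of $\Gamma\setminus\{x,y\}$. For each $v\in V(Z)\cap V(H_1)$, the arc $I_v$ is contained in $A$ or disjoint from it. Let $V_A$ be the set of these vertices with $I_v\subseteq A$. No edge of $Z\cap E(H_1)$ has exactly one endvertex in $V_A$. Counting colour changes along a path running just inside $A$, we get
$$c_Z(x)+c_Z(y)\equiv\sum_{v\in V_A}\deg_{Z_0}(v)\equiv\sum_{v\in V_A}\deg_{Z\cap E(H_1)}(v)\equiv0\pmod 2 .$$
This proves (9).

Now suppose that $V(H_1)$ is infinite. By compactness, there is $y\in\Gamma$ such that every neighbourhood of $y$ meets $I_v$ for infinitely many $v$.

Take $v_0$ and the $O_j$ from Lemma 6. A shortest path from $v_0$ to $V(H_1)$ lies in $H_0$ and ends at some $x\in\Gamma$. For large $j$, the cycle $O_j$ avoids this path and the finite set $V_x\cup V_y$. Then (9) gives
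$$1=c_{O_j}(v_0)=c_{O_j}(x)=c_{O_j}(y).$$
So $c_{O_j}=1$ near $y$, and hence at a point of $I_v$ for infinitely many $v$. This contradicts (4). ∎

*Proof of Theorem B.* By Proposition 2, it suffices to prove that a graph $H$ as above is non-amenable if it is hyperbolic and weakly non-amenable.

By Lemmas 7 and 3, we may replace $H$ by the infinite component of $H-V(H_1)$. Now $H_1$ is empty, and all of $H$ is drawn in the open disc. We regard this as a drawing on the sphere.

Apply Lemma 6 to this graph. Let $\Delta_j$ be the closed disc in the sphere that is bounded by $O_j$ and contains $v_0$. The vertices in its interior have colour 1. So, by (4), $\Delta_j$ contains only finitely many vertices.

Any finite connected subgraph containing $v_0$ is disjoint from $O_j$ for all large $j$, and so lies in the interior of $\Delta_j$. Likewise, for fixed $i$ and all large $j$, the cycle $O_j$ has no vertex in $\Delta_i$. It is then disjoint from $\Delta_i$, so $\Delta_i\subset\operatorname{int}\Delta_j$. Pass to a subsequence with $\Delta_j\subset\operatorname{int}\Delta_{j+1}$ for all $j$.

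The union $\Omega=\bigcup_j\Delta_j$ is homeomorphic to $\mathbb R^2$ and contains the whole drawing. Every compact subset of $\Omega$ lies in some $\Delta_j$, so it meets only finitely many vertices and edges. Thus $H\subset\Omega$ is a plane graph in $\mathcal P^*$.

Every face of $H$ in $\Omega$ lies in some $\Delta_j$, and so has finite length. By Theorem C(3), $H$ is non-amenable. ∎
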